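\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\def\RR{\mathbb{R}}
\def\BB{\mathbb{B}}
\def\seqb{\mathsf{b}}
\def\tn{|\!|\!|}
\def\seqnorm#1{[\![{#1}]\!]}

\title{Local approximation using Hermite functions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mhaskar's theorem that the local Besov smoothness of a function on the real line is characterized by the terms of a wavelet--like Hermite expansion, computed either from Fourier--Hermite coefficients or from samples. The proof consists of one inequality, applied three times. The only facts about Hermite functions that it assumes are their orthonormality and the Mehler formula.
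\end{abstract}

\section{Introduction}\label{intsect}

In the theory of weighted polynomial approximation \cite{book}, the smoothness of a function is measured by its distance from the spaces spanned by the first Hermite functions. This is a global measure. For a function such as $\sqrt{|x|}\exp(-x^2)$, the distance is dictated by a single point, and gives no indication that the function is smooth everywhere else. Mhaskar \cite{source} constructed an expansion $f=\sum_n\tau_n(f)$ into weighted polynomials that does retain this information. His main theorem states that $f$ is in a Besov space near a point if and only if the terms $\tau_n(f)$ decay at the corresponding rate near that point. The aim of this paper is to simplify its proof. The two versions in \cite[Section~7]{source}, for coefficients and for samples, are proved together as Theorem~\ref{localtheo}, for the full range of parameters.

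There are two difficulties. The first is to show that the kernels of the expansion are localized. Such estimates are due to Epperson \cite{epperson} and Dziuba\'nski \cite{dziubanski}, and were sharpened by Petrushev and Xu \cite{px}. In \cite{source}, they are derived from the Mehler formula by means of two Tauberian theorems. The second is the ``product problem''. Local smoothness is defined by multiplying by a cut--off function $\phi$. If $\phi$ and $f$ are both approximated by polynomials times $\exp(-x^2/2)$, the resulting approximation to $\phi f$ has the wrong weight, $\exp(-x^2)$. In \cite{source}, the two weights are shown to give the same Besov spaces, using direct and converse theorems for a weighted modulus of smoothness. Later accounts follow the same plan: the multivariate statement in \cite{witness} refers to the arguments of \cite{source}, and the abstract versions in \cite{massive,odowd} rest on a ``product assumption''. Multiplication by $\phi$ is also a special case of the pseudo--multipliers of Ly and Naibo \cite{lynaibo}, whose boundedness on Hermite Besov spaces is proved through molecular decompositions.

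Our main observation is that $\phi$ need not be approximated by weighted polynomials at all. The error of a localized reproducing operator at a point $x$ can be estimated using a weighted polynomial \emph{chosen for that point} (Theorem~\ref{keytheo}). For a product $\phi P$, we choose $P$ times the ordinary Taylor polynomial of $\phi$ at $x$, which has the correct weight. Two other choices show that the operators give near best approximation and act locally. Thus no moduli of smoothness, direct or converse theorems, change of weight, or interpolation of operators are required. The Tauberian theorems and the estimates on Christoffel functions are avoided by using the Mehler formula with a complex parameter.

The devices themselves are known. Subtracting a Taylor polynomial under a kernel that reproduces polynomials is classical, and approximate moment conditions play a related role for Hermite kernels in \cite{lynaibo}. Writing a filtered kernel as an integral of heat kernels at complex times is standard in the theory of spectral multipliers (e.g., \cite{dos}, \cite[Section~3]{ckp}). The cut--off argument in the last section follows \cite{source}; see \cite{periodic} for the periodic theory. Our contribution is the reduction of the whole proof, and of the product problem in particular, to Theorem~\ref{keytheo}.

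Section~\ref{notationsect} fixes the notation. The kernel estimate is proved in Section~\ref{kernsect}, the main inequality and its three consequences in Section~\ref{opsect}, and Mhaskar's theorem in Section~\ref{mainsect}.

\section{Basic notation and definitions}\label{notationsect}

We keep the notation of \cite{source}. Thus, $\BB(x,r)=[x-r,x+r]$, $\|\cdot\|_{p,I}$ is the norm of $L^p(I)$, and $\|\cdot\|_p=\|\cdot\|_{p,\RR}$. The space $X^p$ is $L^p(\RR)$ for $1\le p<\infty$, and $X^\infty=C_0(\RR)$. The Hermite functions
$$
\psi_j(x)=\frac{(-1)^j}{\sqrt{2^jj!\sqrt{\pi}}}\,e^{x^2/2}\frac{d^j}{dx^j}e^{-x^2},\qquad j=0,1,\dots,
$$
are orthonormal in $L^2(\RR)$. For $t>0$, let $\Pi_t=\mathsf{span}\{\psi_j:\sqrt j<t\}$. Its elements, the weighted polynomials, are the products of $e^{-x^2/2}$ with polynomials of degree $<t^2$. We write
$$
E_{t,p}(f)=\inf_{P\in\Pi_t}\|f-P\|_p .
$$

\begin{definition}
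For $n>0$, the class $MZ(n)$ consists of the (possibly signed or complex) Borel measures $\nu$ on $\RR$ that are \textbf{regular}, in the sense that
\begin{equation}\label{regular}
\tn\nu\tn_n=\sup_{x\in\RR,\ r>0}\frac{|\nu|(\BB(x,r))}{r+1/n}<\infty,
\end{equation}
and satisfy the \textbf{quadrature formula}
\begin{equation}\label{quad}
\int_\RR P(y)Q(y)\,d\nu(y)=\int_\RR P(y)Q(y)\,dy,\qquad P,Q\in\Pi_n .
\end{equation}
\end{definition}

The Lebesgue measure belongs to every $MZ(n)$, with $\tn\nu\tn_n=2$. Examples supported on scattered points are the subject of \cite[Section~6]{source}. Their construction is a separate result, which is not used in the proof of the main theorem, there or here.

For $0<\rho\le\infty$ and $0<\gamma<\infty$, let $\seqb_{\rho,\gamma}$ be the linear space of sequences $\{a_n\}_{n=0}^\infty$ with
$$
\seqnorm{\{a_n\}}_{\rho,\gamma}=\|\{2^{n\gamma}a_n\}\|_{\ell^\rho}<\infty .
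$$
Membership in this space is not affected by shifting the index or changing finitely many terms, and $\{2^{-nS}\}\in\seqb_{\rho,\gamma}$ if $S>\gamma$.

\begin{definition}
Let $f\in X^p$ and $x_0\in\RR$. Then $f$ is in the \textbf{Besov space} $B_{p,\rho,\gamma}$ if $\{E_{2^n,p}(f)\}\in\seqb_{\rho,\gamma}$. It is in the \textbf{local Besov space} $B_{p,\rho,\gamma}(x_0)$ if, for some $\delta>0$, we have $\phi f\in B_{p,\rho,\gamma}$ whenever $\phi\in C^\infty(\RR)$ is supported on $\BB(x_0,\delta)$.
\end{definition}

We fix a \textbf{low pass filter}, that is, an even $C^\infty$ function $h:\RR\to[0,1]$, non--increasing on $[0,\infty)$, with $h=1$ on $[0,1/2]$ and $h=0$ on $[1,\infty)$.

\paragraph{Constant convention.}
The letter $c$ stands for a positive constant, not always the same. It may depend on $h$, on the parameters $S,\rho,\gamma,\delta$, on a cut--off function $\phi$, and on an upper bound for the regularity norms \eqref{regular} of the measures involved. It never depends on $n$, on the points $x,y$, or on the function being approximated.

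\section{Localized kernels}\label{kernsect}

Let
$$
\Phi_n(x,y)=\sum_{j=0}^\infty h\left(\frac{\sqrt j}{n}\right)\psi_j(x)\psi_j(y),\qquad n\ge1,\ x,y\in\RR .
$$

\begin{theorem}\label{kerntheo}
For every $S\ge0$,
\begin{equation}\label{kernest}
|\Phi_n(x,y)|\le \frac{cn}{(1+n|x-y|)^{S}},\qquad n\ge1,\ x,y\in\RR .
\end{equation}
\end{theorem}

We use the Mehler formula \cite[Formula~(6.1.13)]{aar}, with its exponent written in terms of $x-y$ and $x+y$: for $x,y\in\RR$ and $|r|<1$,
\begin{equation}\label{mehler}
\begin{split}
K(r;x,y)&:=\sum_{j=0}^\infty r^j\psi_j(x)\psi_j(y)\\
&=\frac{1}{\sqrt{\pi(1-r^2)}}\exp\left(-\frac{1+r}{1-r}\,\frac{(x-y)^2}{4}-\frac{1-r}{1+r}\,\frac{(x+y)^2}{4}\right).
\end{split}
\end{equation}
Being an identity of power series in $r$, it holds throughout the complex unit disc, with absolute convergence.

\begin{proof}[Proof of Theorem~\ref{kerntheo}]
Since $h$ is constant near $0$, the function $e^uh(\sqrt u)$, $u\ge0$, extends to a function in $C_c^\infty(\RR)$. By Fourier inversion, there is a Schwartz function $F$ such that
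$$
h(\sqrt u)=\int_\RR F(t)e^{-(1+it)u}\,dt,\qquad u\ge0 .
$$
Take $u=j/n^2$, multiply by $\psi_j(x)\psi_j(y)$, and sum over $j$:
\begin{equation}\label{average}
\Phi_n(x,y)=\int_\RR F(t)K(r;x,y)\,dt,\qquad r=r(t)=e^{-(1+it)/n^2}.
\end{equation}
The sum and the integral may be interchanged because $|r|<1$ does not depend on $t$.

For $n\ge1$ we have $|1-r^2|\ge1-|r|^2=1-e^{-2/n^2}\ge1/(2n^2)$. Also, $|1-r|^2\le(1+t^2)/n^4$, since $|1-e^{-z}|\le|z|$ for $\operatorname{Re}z\ge0$. Hence,
$$
\operatorname{Re}\frac{1+r}{1-r}=\frac{1-|r|^2}{|1-r|^2}\ge\frac{n^2}{2(1+t^2)},
\qquad
\operatorname{Re}\frac{1-r}{1+r}=\frac{1-|r|^2}{|1+r|^2}>0 .
$$
With $v=n|x-y|/\sqrt{1+t^2}$, formula \eqref{mehler} now gives
$$
|K(r;x,y)|\le ne^{-v^2/8}\le\frac{cn}{(1+v)^S}\le\frac{cn(1+t^2)^{S/2}}{(1+n|x-y|)^S}.
$$
As $(1+t^2)^{S/2}F(t)$ is integrable, \eqref{kernest} follows from \eqref{average}.
\end{proof}

\section{Summability operators}\label{opsect}

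Throughout this section, $n\ge1$, $1\le p\le\infty$, and $\nu\in MZ(n)$. When $p<\infty$, we take $\nu$ to be the Lebesgue measure. For $f\in X^p$, let
$$
\sigma_n(\nu;f,x)=\int_\RR\Phi_n(x,y)f(y)\,d\nu(y),\qquad x\in\RR .
$$
Then $\sigma_n(\nu;f)\in\Pi_n$. Since $\Phi_n(x,\cdot)\in\Pi_n$ and $h=1$ on $[0,1/2]$, formula \eqref{quad} and orthonormality show that
\begin{equation}\label{reproduce}
\sigma_n(\nu;P,x)=\int_\RR\Phi_n(x,y)P(y)\,dy=P(x),\qquad P\in\Pi_{n/2}.
\end{equation}

The rest of the paper is based on the following inequality, in which we read $0^0$ as $1$.

\begin{theorem}\label{keytheo}
Let $f,g\in X^p$, $S\ge0$, and let $I\subseteq\RR$ be an interval. Suppose that for each $x\in I$ there is $P_x\in\Pi_{n/2}$ such that
\begin{equation}\label{contact}
|f(y)-P_x(y)|\le|y-x|^S|g(y)|,\qquad y\in\RR .
\end{equation}
Then
\begin{equation}\label{keyest}
\|f-\sigma_n(\nu;f)\|_{p,I}\le cn^{-S}\|g\|_p .
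\end{equation}
\end{theorem}

\begin{proof}
Let $x\in I$. By \eqref{reproduce},
$$
f(x)-\sigma_n(\nu;f,x)=f(x)-P_x(x)-\int_\RR\Phi_n(x,y)\big(f(y)-P_x(y)\big)\,d\nu(y).
$$
Using \eqref{contact}, the inequality $0^S\le n^{-S}$, and \eqref{kernest} with $S+2$ in place of $S$, we obtain a bound in which $P_x$ no longer appears:
$$
|f(x)-\sigma_n(\nu;f,x)|\le cn^{-S}\left\{|g(x)|+\int_\RR\frac{n|g(y)|}{(1+n|x-y|)^2}\,d|\nu|(y)\right\}.
$$
If $\nu$ is the Lebesgue measure, the integral is the convolution of $|g|$ with a function of $L^1$ norm $2$, so its $L^p$ norm is at most $2\|g\|_p$. Otherwise $p=\infty$. Each set $\{y:k\le n|x-y|<k+1\}$ is covered by two intervals of length $1/n$, and so has $|\nu|$--measure at most $c/n$ by \eqref{regular}. The integral is then at most $c\|g\|_\infty\sum_{k\ge0}(1+k)^{-2}$.
\end{proof}

We now make three choices of $P_x$. The third one settles the product problem.

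\begin{cor}\label{threecor}
Let $f\in X^p$, and let $S\ge1$ be an integer.\\
{\rm (a)} We have $\|f-\sigma_n(\nu;f)\|_p\le cE_{n/2,p}(f)$. In particular, $\|\sigma_n(\nu;f)\|_p\le c\|f\|_p$.\\
{\rm (b)} If $f=0$ on $\BB(x_0,2\delta)$, then $\|f-\sigma_n(\nu;f)\|_{p,\BB(x_0,\delta)}\le cn^{-S}\|f\|_p$.\\
{\rm (c)} If $\phi\in C_c^\infty(\RR)$, $P\in\Pi_n$, and $n^2\ge S$, then $E_{4n,p}(\phi P)\le cn^{-S}\|P\|_p$.
\end{cor}

\begin{proof}
(a) For any $P\in\Pi_{n/2}$, apply Theorem~\ref{keytheo} with exponent $0$, $P_x=P$, and $g=f-P$.

(b) If $x\in\BB(x_0,\delta)$ and $f(y)\ne0$, then $|y-x|\ge\delta$. So \eqref{contact} holds with $P_x=0$ and $g=\delta^{-S}f$.

(c) For $x\in\RR$, let $T_x$ be the Taylor polynomial of $\phi$ at $x$ of order $S-1$, and put $P_x=T_xP$. Since $n^2+S\le4n^2$, we have $P_x\in\Pi_{2n}$. By Taylor's theorem,
$$
|\phi(y)P(y)-P_x(y)|\le|y-x|^S\,\|\phi^{(S)}\|_\infty|P(y)|,\qquad y\in\RR .
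$$
Apply Theorem~\ref{keytheo} to $\phi P$ on $I=\RR$, with the Lebesgue measure and with $4n$ in place of $n$.
\end{proof}

\section{Wavelet--like representation}\label{mainsect}

Let $1\le p\le\infty$. We call a sequence of measures $\aleph=\{\nu_n\}_{n=0}^\infty$ \textbf{admissible} in either of the following two cases.
\begin{enumerate}
\item (Coefficients.) Each $\nu_n$ is the Lebesgue measure.
\item (Samples.) $p=\infty$, each $\nu_n\in MZ(2^n)$, and $\sup_n\tn\nu_n\tn_{2^n}<\infty$.
\end{enumerate}
These are the settings of the two local theorems in \cite[Section~7]{source}. In the second one, it is assumed there that $\nu_n\in MZ(2^{n+1})$, which is a subset of $MZ(2^n)$. The uniform bound on the regularity norms is used there tacitly, and cannot be omitted (Remark~\ref{uniformrem}).

For $f\in X^p$, we abbreviate $s_n(f)=\sigma_{2^n}(\nu_n;f)$. The \textbf{frame operators} are
$$
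\tau_0(\aleph;f)=s_0(f),\qquad \tau_n(\aleph;f)=s_n(f)-s_{n-1}(f),\quad n\ge1 .
$$
We begin with the expansion itself and the global characterization.

\begin{theorem}\label{globaltheo}
Let $1\le p\le\infty$, $0<\rho\le\infty$, $0<\gamma<\infty$, $f\in X^p$, and let $\aleph$ be admissible.\\
{\rm (a)} We have $f=\sum_{n=0}^\infty\tau_n(\aleph;f)$, with convergence in $X^p$.\\
{\rm (b)} For every interval $I\subseteq\RR$,
$$
\{\|f-s_n(f)\|_{p,I}\}\in\seqb_{\rho,\gamma}\quad\Longleftrightarrow\quad\{\|\tau_n(\aleph;f)\|_{p,I}\}\in\seqb_{\rho,\gamma}.
$$
For $I=\RR$, both conditions are equivalent to $f\in B_{p,\rho,\gamma}$.
\end{theorem}

\begin{proof}
(a) If $g\in C_c^\infty(\RR)$, then Corollary~\ref{threecor}(c) with $\phi=g/\psi_0$ and $P=\psi_0$ shows that $E_{t,p}(g)\to0$ as $t\to\infty$. Such functions are dense in $X^p$, so $E_{t,p}(f)\to0$ as well. By Corollary~\ref{threecor}(a), the partial sums $s_n(f)$ converge to $f$.

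(b) The forward implication follows from $\tau_n(\aleph;f)=(f-s_{n-1}(f))-(f-s_n(f))$. The converse is the discrete Hardy inequality. Indeed, with $a_n=\|\tau_n(\aleph;f)\|_{p,I}$, part (a) gives $\|f-s_n(f)\|_{p,I}\le\sum_{m\ge1}a_{n+m}$. For $\theta=\min(1,\rho)$, the functional $\seqnorm{\cdot}_{\rho,\gamma}^\theta$ is countably subadditive, and hence
$$
\seqnorm{\{\|f-s_n(f)\|_{p,I}\}}_{\rho,\gamma}^\theta
\le\sum_{m=1}^\infty\seqnorm{\{a_{n+m}\}_{n=0}^\infty}_{\rho,\gamma}^\theta
\le\seqnorm{\{a_n\}}_{\rho,\gamma}^\theta\sum_{m=1}^\infty2^{-m\gamma\theta}.
$$
The last assertion holds because $E_{2^n,p}(f)\le\|f-s_n(f)\|_p\le cE_{2^{n-1},p}(f)$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[Mhaskar \cite{source}]\label{localtheo}
Let $1\le p\le\infty$, $0<\rho\le\infty$, $0<\gamma<\infty$, and let $\aleph$ be admissible. For $f\in X^p$ and $x_0\in\RR$, each of the following conditions implies the other two.\\
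{\rm (a)} $f\in B_{p,\rho,\gamma}(x_0)$.\\
{\rm (b)} $\{\|f-\sigma_{2^n}(\nu_n;f)\|_{p,\BB(x_0,\delta)}\}_{n=0}^\infty\in\seqb_{\rho,\gamma}$ for some $\delta>0$.\\
{\rm (c)} $\{\|\tau_n(\aleph;f)\|_{p,\BB(x_0,\delta)}\}_{n=0}^\infty\in\seqb_{\rho,\gamma}$ for some $\delta>0$.
\end{theorem}

\begin{proof}
Conditions (b) and (c) are equivalent by Theorem~\ref{globaltheo}(b). Fix an integer $S>\gamma$.

Suppose that (a) holds. Then there are $\delta>0$ and $\phi\in C_c^\infty(\RR)$ such that $\phi=1$ on $\BB(x_0,2\delta)$ and $\phi f\in B_{p,\rho,\gamma}$. Applying Corollary~\ref{threecor}(a) to $\phi f$ and Corollary~\ref{threecor}(b) to $(1-\phi)f$, we get
$$
\|f-s_n(f)\|_{p,\BB(x_0,\delta)}\le cE_{2^{n-1},p}(\phi f)+c2^{-nS}\|f\|_p .
$$
Both sequences on the right are in $\seqb_{\rho,\gamma}$, which proves (b).

Suppose that (b) holds, and let $\phi\in C^\infty(\RR)$ be supported on $\BB(x_0,\delta)$. We have $s_n(f)\in\Pi_{2^n}$ and, by Corollary~\ref{threecor}(a), $\|s_n(f)\|_p\le c\|f\|_p$. So for $4^n\ge S$, Corollary~\ref{threecor}(c) gives
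\begin{align*}
E_{2^{n+2},p}(\phi f)&\le\|\phi\,(f-s_n(f))\|_p+E_{2^{n+2},p}(\phi\, s_n(f))\\
&\le c\|f-s_n(f)\|_{p,\BB(x_0,\delta)}+c2^{-nS}\|f\|_p .
\end{align*}
Thus $\phi f\in B_{p,\rho,\gamma}$, which proves (a).
\end{proof}

\begin{rem}\label{uniformrem}
Nothing has been lost by making the uniform bound on the regularity norms explicit, because the theorem is false without it. Let $f\in C_c^\infty(\RR)$ vanish near $x_0$ but not identically, so that (a) holds. Let $V$ be the span of the products $PQ$ with $P,Q\in\Pi_{2^{n+1}}$; this is a finite dimensional space of analytic functions. The function $u=\Phi_{2^n}(x_0,\cdot)f$ is nonzero and compactly supported, so $u\notin V$. Point evaluations span the dual of $V\oplus\mathsf{span}\{u\}$. Hence there is a finitely supported measure $\nu_n$ that agrees with the Lebesgue integral on $V$ and satisfies $\int u\,d\nu_n=1$. Then $\nu_n\in MZ(2^{n+1})$, but $|f(x_0)-\sigma_{2^n}(\nu_n;f,x_0)|=1$ for every $n$, and (b) fails for $p=\infty$.
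\end{rem}

\end{document}
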